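\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\HFKh{\widehat{\mathrm{HFK}}}
\newcommand\CFK{\mathcal{CFK}}
\newcommand\alphas{\boldsymbol{\alpha}}
\newcommand\betas{\boldsymbol{\beta}}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\cL{\mathcal L}
\newcommand\fT{\mathfrak T}
\newcommand\gr{\operatorname{gr}}
\newcommand\rk{\operatorname{rk}}
\newcommand\im{\operatorname{im}}
\newcommand\del{\partial}
\newcommand\hx{\widehat{x}}
\newcommand\hy{\widehat{y}}
\newcommand\hC{\widehat{C}}

\begin{document}

\title{Twisting, mutation and the full knot Floer complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be a knot of genus $g$ with a positive mutant $\cL'$, and add $n$ half-twists to both along parallel strands next to the mutation sphere. Lambert-Cole proved that the resulting links have the same bigraded $\HFKh$ when $|n|$ is sufficiently large. We prove that their full knot Floer complexes are homotopy equivalent, and that $|n|\geq 2g+2$ suffices. This bound is optimal up to an additive constant. The main step is to show that, in the same range, a full twist changes the complex exactly as connected sum with a trefoil does, up to unit square summands. We also show that the Seifert genera of the mutants differ for at most one $n$.
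\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology sees Conway mutation, but only barely. The bigraded groups $\HFKh$ distinguish the Kinoshita--Terasaka and Conway knots \cite{OS-mutation}, while the $\delta$-graded groups never distinguish mutants \cite{Zibrowius}. Lambert-Cole \cite[Theorem 1.2]{LC} showed that for a \emph{positive} mutation, one that respects the orientations of both tangles, the bigraded difference can be twisted away. After sufficiently many twists are added next to the mutation sphere, the mutants have the same $\HFKh$, genus and $\tau$. His theorem does not say how many twists are needed, and it does not address the rest of the knot Floer complex.

In this paper, we prove an effective version for the whole complex. Let $\FF=\FF_2$ and $R=\FF[U,V]$. We write $\CFK(L)$ for the bigraded Floer complex over $R$ of a link $L$ with one pair of basepoints on each component. For a knot, it carries the same information as the filtered homotopy type of $\mathrm{CFK}^\infty$.

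\begin{theorem}
\label{thrm:mutants}
Suppose that $\cL'$ is a positive mutant of an oriented knot $\cL\subset S^3$. Form $\cL_n$ and $\cL'_n$ by inserting $n$ half-twists into two coherently oriented strands immediately outside the mutation sphere.
\begin{enumerate}
\item If $|n|\geq 2g(\cL)+2$, there is a bigraded homotopy equivalence
\[\CFK(\cL_n)\simeq\CFK(\cL'_n).\]
\item The number of integers $n$ for which there is no such equivalence is less than $16\sqrt{\rk\HFKh(\cL)}$.
\item The Seifert genera satisfy $g(\cL_{2m})=g(\cL'_{2m})$ for every $m\in\ZZ$ with at most one exception.
\end{enumerate}
\end{theorem}

Thus, after more than $g(\cL)$ full twists, the mutant knots share every invariant derived from $\mathrm{CFK}^\infty$. These include the module $\mathrm{HFK}^-$, the concordance invariants $\tau$, $\varepsilon$, $\Upsilon$ and $V_i$, and the Heegaard Floer homology of each nonzero Dehn surgery \cite{OS-rational}. For example, the Kinoshita--Terasaka knot has genus 2. So the nonisotopic mutants $KT_m$ and $C_m$ of \cite[Theorem 1.1]{LC}, which have $m$ full twists, have equivalent complexes whenever $|m|\geq3$.

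The same family shows that the exception in Part (3) occurs. It also shows that Part (1) is optimal up to an additive constant: there are a constant $c$ and knots of arbitrarily large genus for which even $\HFKh$ differs at $n=2g(\cL)-c$ (Proposition \ref{prop:sharp}). We do not determine the best additive constant, and we do not treat mutations that are not positive.

Theorem \ref{thrm:mutants} rests on a stabilization result for the full complex. The groups $\HFKh$ are known to stabilize under twisting \cite[Theorem 1.3]{LC}, and Azarpendar \cite{Az1,Az2} has proved asymptotic results on extremal groups, rank, thickness and $\tau$ in more general twist families. To state our result, call any grading shift of the complex
\[\square=(R\xrightarrow{\,U\,}R)\otimes_R(R\xrightarrow{\,V\,}R)\]
a \emph{square}. Write $X\approx Y$ if $X\oplus Q\simeq Y\oplus Q'$ for some finite direct sums of squares $Q$ and $Q'$.

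\begin{theorem}
\label{thrm:stabilization}
Let $\cL\subset S^3$ be a knot of genus $g$, and form $\cL_n$ by inserting $n$ positive half-twists into any two parallel, coherently oriented strands. If $n\geq 2g+2$ or $n+2\leq-(2g+2)$, then
\[\CFK(\cL_{n+2})\approx\CFK(\cL_n)\otimes_R\CFK(T_{2,3}).\]
For every $g$, the bound $2g+2$ is best possible.
\end{theorem}

In particular, $\Upsilon_{\cL_{n+2}}=\Upsilon_{\cL_n}+\Upsilon_{T_{2,3}}$ for even $n$ in this range.

The key point (Proposition \ref{prop:two-steps}) is that the two new half-twists need not be added in the same place. Adding both on one side of the mutation sphere produces $\cL_{n+2}$, and adding one on each side produces $\cL'_{n+2}$. So these two complexes agree up to squares, and the squares can be counted using $\HFKh$.

Several ingredients are borrowed. We use Zemke's band maps and relative homology action \cite{Zemke-link,Zemke-graph}, Manolescu's unoriented skein triangle \cite{Manolescu}, the freeness criterion of Adams and Margolis \cite{AM}, and the mutation invariance of the total rank \cite{Zibrowius}. The comparison of two skein triples with the same outer terms is Lambert-Cole's idea. Part (3) of Theorem \ref{thrm:mutants} combines it with a theorem of Scharlemann and Thompson \cite{ST}.

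\section{Twisting and the knot Floer complex}
\label{sec:twisting}

In this section, $\cL=\cL_0$ is an oriented knot and $B$ is a ball that meets it in two parallel, coherently oriented arcs. The \emph{twist family} $\{\cL_n\}$ is obtained by replacing these arcs with $n$ positive half-twists. The link $\cL_n$ has one component when $n$ is even and two when $n$ is odd.

\subsection{Complexes up to squares}

A \emph{complex} is a finitely generated, free, bigraded chain complex over $R$. The bidegrees $(\gr_w,\gr_z)$ of $U$, $V$ and $\del$ are $(-2,0)$, $(0,-2)$ and $(-1,-1)$, and the Alexander grading is $\frac12(\gr_w-\gr_z)$. Set $\widehat X=H_*(X/(U,V))$, and let $\widehat f$ be the map induced by a chain map $f$.

We recall three standard facts. Every complex is homotopy equivalent to a minimal one, whose differential vanishes modulo $(U,V)$. A bigraded chain map $f$ is a homotopy equivalence if and only if $\widehat f$ is an isomorphism. Finally, complexes decompose uniquely into indecomposables up to homotopy, because the bigraded endomorphism ring of a minimal complex is finite-dimensional.

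In a minimal model, write $\del=U\Phi+V\Psi+(\text{higher order terms})$. Then $\Phi$ and $\Psi$ act on $\widehat X$ with Alexander degrees $1$ and $-1$. Since $\del^2=0$, they make $\widehat X$ a module over
\[\Lambda=\FF[\Phi,\Psi]/(\Phi^2,\Psi^2),\]
and each $\widehat f$ is $\Lambda$-linear. Let $H_\Phi(X)$ and $H_\Psi(X)$ be the homologies of $\widehat X$ with respect to $\Phi$ and $\Psi$. Both satisfy a K\"unneth formula.

The module $\widehat\square$ is free of rank one. Since $\square$ and its dual are free resolutions of $\FF$, homotopy classes of maps satisfy
\begin{equation}
\label{eq:square}
[\square,X]\cong\widehat X\cong\operatorname{Hom}_\Lambda(\widehat\square,\widehat X),\qquad
[X,\square]\cong\widehat X^*\cong\operatorname{Hom}_\Lambda(\widehat X,\widehat\square),
\end{equation}
where both composite isomorphisms send $f$ to $\widehat f$.

\begin{lemma}
\label{lemma:detect}
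If a bigraded chain map $f:X\to Y$ induces isomorphisms on $H_\Phi$ and $H_\Psi$, then $X\approx Y$.
\end{lemma}

\begin{proof}
First, a finite-dimensional bigraded $\Lambda$-module $M$ that is acyclic for both $\Phi$ and $\Psi$ is free (cf.\ \cite{AM}). Indeed, $\Lambda$ is self-injective, so after splitting off free summands we can assume $\Phi\Psi M=0$. Then $\im\Psi\subset\ker\Phi=\im\Phi$, and symmetrically. So $\Phi$ and $\Psi$ have a common kernel and image $J$, and both induce isomorphisms $M/J\to J$. Their Alexander degrees differ, which forces $M=0$.

By \eqref{eq:square}, there are a sum of squares $Q$ and a bigraded map $q:Q\to Y$ with $\widehat q$ surjective. Complete $(f,q)$ to an exact triangle
\[N\longrightarrow X\oplus Q\longrightarrow Y\longrightarrow N[1].\]
Then $0\to\widehat N\to\widehat X\oplus\widehat Q\to\widehat Y\to0$ is exact, so $H_\Phi(N)=H_\Psi(N)=0$ and $\widehat N$ is free. By the first half of \eqref{eq:square}, a homogeneous basis of $\widehat N$ gives a homotopy equivalence from a sum of squares $Q'$ to $N$. The map $Y\to N[1]$ induces zero on $\widehat Y$, so it is null-homotopic by the second half of \eqref{eq:square}. Thus $X\oplus Q\simeq Y\oplus Q'$.
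\end{proof}

The complex $\fT=\CFK(T_{2,3})$ has generators $t_0,t_x,t_y$ in bidegrees $(-1,-1)$, $(-2,0)$, $(0,-2)$, with
\[\del t_0=Vt_x+Ut_y.\]
So $H_\Phi(\fT)=\FF\cdot t_x$ and $H_\Psi(\fT)=\FF\cdot t_y$. Let $W=\FF_{(-1,0)}\oplus\FF_{(0,-1)}$.

\begin{lemma}
\label{lemma:cancel}
Let $X$ and $Y$ be complexes.
\begin{enumerate}
\item If $X\approx Y$ and $\widehat X\cong\widehat Y$ as bigraded vector spaces, then $X\simeq Y$.
\item If $X\otimes\fT\approx Y\otimes\fT$, then $X\approx Y$.
\item If $X\otimes W\simeq Y\otimes W$, then $X\simeq Y$. The same holds for $\approx$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose $X\oplus Q\simeq Y\oplus Q'$. Then $\widehat Q$ and $\widehat{Q'}$ have the same Poincar\'e polynomial, so $Q\simeq Q'$, and we can cancel them by unique decomposition.

For (2), the coevaluation $R\to\fT\otimes\fT^\vee$ is an isomorphism on $H_\Phi$ and $H_\Psi$. By Lemma \ref{lemma:detect} and the K\"unneth formula, $X\approx X\otimes\fT\otimes\fT^\vee$, likewise for $Y$, and $\square\otimes\fT^\vee\approx0$. Now tensor the hypothesis with $\fT^\vee$.

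For (3), record the multiplicities of the shifts of each indecomposable as a Laurent polynomial. Tensoring with $W$ multiplies each of these by the same nonzero polynomial.
\end{proof}

\subsection{Knot Floer homology}

Let $L\subset S^3$ be an oriented link with at most two components. Choose an admissible Heegaard diagram $(\Sigma,\alphas,\betas)$ for $L$ with exactly four basepoints $w_1,w_2,z_1,z_2$. Let $C(L)$ be the free $R$-module on $\mathbb T_\alpha\cap\mathbb T_\beta$ with differential
\[\del\mathbf x=\sum_{\mathbf y}\ \sum_{\substack{\phi\in\pi_2(\mathbf x,\mathbf y)\\ \mu(\phi)=1}}\#\widehat{\mathcal M}(\phi)\,U^{n_{w_1}(\phi)+n_{w_2}(\phi)}V^{n_{z_1}(\phi)+n_{z_2}(\phi)}\,\mathbf y.\]
Normalize $\gr_w$ so that the homology of $C(L)/(U,V-1)$ has top degree 0, and normalize $\gr_z$ symmetrically. The homotopy type of $C(L)$ is an invariant of $L$ \cite{OS-HFL,Zemke-link}. By the quasi-stabilization formula \cite{Zemke-quasi},
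\begin{equation}
\label{eq:W}
C(L)\simeq\begin{cases}\CFK(L)\otimes W&\text{if $L$ is a knot,}\\ \CFK(L)&\text{if $L$ has two components.}\end{cases}
\end{equation}

We need the relative homology action of \cite{Ni} and \cite[Section 5]{Zemke-graph}; see \cite{BLZ} for the version on link complexes. Choose a path $\lambda\subset\Sigma$ from $w_1$ to $w_2$. Define $\theta^\beta$ by the same formula as $\del$, but weight each disk $\phi$ by the mod 2 intersection number of $\lambda$ with the $\betas$-part of the boundary of its domain. The definition makes sense for any pair of attaching multicurves that includes $\betas$. On $C(L)$ we write $\theta=\theta^\beta$.

Let $F$ be the triangle map of a triple $(\alphas,\betas,\betas')$, and let $c\in\mathbb T_\beta\cap\mathbb T_{\beta'}$ be a generator with $\del c=0$. The two weights of a $(\betas,\betas')$-disk sum to $n_{w_1}+n_{w_2}$ modulo 2. So $(\theta^\beta+\theta^{\beta'})c$ consists of the terms of $\del c$ with an odd power of $U$, and hence $\theta^\beta c=\theta^{\beta'}c$. Count the ends of the one-dimensional moduli spaces of triangles, first with the $\betas$-weight and then with the $\betas'$-weight. This gives
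\begin{equation}
\label{eq:leibniz}
F(\theta(\cdot),c)\simeq F(\cdot,\theta^\beta c)=F(\cdot,\theta^{\beta'}c)\simeq\theta F(\cdot,c).
\end{equation}

\begin{lemma}
\label{lemma:theta}
The map $\theta$ is a chain map. Any two choices of basepoints, diagram and path for $L$ are related by a bigraded homotopy equivalence that commutes with $\theta$ up to homotopy.
\end{lemma}

\begin{proof}
We recall the argument from \cite{Zemke-graph}. In the weighted count of ends of index 2 moduli spaces, only $\betas$-boundary degenerations contribute to $\del\theta+\theta\del$. Each of the two components of $\Sigma\setminus\betas$ contributes $UV$, so the sum is zero.

Two paths differ by a closed curve. In $S^3$, the $\betas$-boundary of any periodic domain is null-homologous in $\Sigma$, so it has zero intersection with this curve. Hence the weight of $\phi\in\pi_2(\mathbf x,\mathbf y)$ changes by $h(\mathbf x)+h(\mathbf y)$ for some function $h$ on generators, and $\mathbf x\mapsto h(\mathbf x)\mathbf x$ is a homotopy between the two maps.

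Isotopies and handleslides of $\betas$ induce compositions of maps $F(\cdot,c)$, which commute with $\theta$ by \eqref{eq:leibniz}. For moves of $\alphas$ and changes of almost complex structure, the weighted count of ends gives the commutation directly. A stabilization identifies the disk counts class by class. Finally, any two placements of the basepoints are related by an isotopy along $L$, up to relabeling.
\end{proof}

\subsection{A multi-pointed Heegaard diagram for $\cL_n$}

Place the basepoints at the four points where $\cL$ meets $S=\del B$. Since the strands are coherent, $w_1,w_2$ lie at one end of the twist region and $z_1,z_2$ at the other. Attach $h$ tunnels to $B$ so that the complement becomes a handlebody in which the two outer arcs of $\cL$ are boundary parallel. Slide the feet of the tunnels into a small disk next to $w_1$. This gives a Heegaard surface $\Sigma=S\#\Sigma_h$ and a multicurve $\alphas$ for the outer handlebody, both independent of $n$.

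Let $P_n\subset S$ be the curve that bounds a disk in $B$ separating the two strands of $\cL_n$. Let $P_\infty\subset S$ be the curve encircling the twist region, which separates $\{w_1,w_2\}$ from $\{z_1,z_2\}$. For $n\in\ZZ\cup\{\infty\}$, let $\betas_n$ consist of $P_n$ and small Hamiltonian translates of the belt circles of the tunnels. For $n\in\ZZ$, the diagram $(\Sigma,\alphas,\betas_n)$ represents $\cL_n$. Set $C_n=C(\cL_n)$.

View $S$ as a flat pillowcase with corners at the basepoints, and draw each $P_n$ as a slightly perturbed geodesic bisecting the area. Then $P_n,P_{n+1},P_\infty$ meet pairwise in two points and cut $S$ into the eight faces of an octahedron. Four alternate faces contain the basepoints. Each argument below involves only finitely many $n$, and we wind $\alphas$ to achieve admissibility.

The curves $P_n$ and $P_{n+1}$ cut $S$ into four bigons, each containing one basepoint. Label their intersection points $a,b$ so that the bigons containing $w_1,w_2$ go from $a$ to $b$. The other two then go from $b$ to $a$. Use the same letters for the generators of $CF(\betas_n,\betas_{n+1})$ obtained by adjoining the top-degree points on the belt circles.

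The complex $CF(\betas_n,\betas_{n+1})$ has $2^{h+1}$ generators. Setting $(U,V)=(0,1)$ or $(1,0)$ computes $\widehat{HF}(\#^hS^1\times S^2)$ with two basepoints, which has rank $2^{h+1}$. So the differential is divisible by $UV$. Since $a$ and $b$ maximize $\gr_w+\gr_z$, both are cycles. Define
\[x=F(\cdot,a):C_n\to C_{n+1},\qquad y=F(\cdot,b):C_n\to C_{n+1}.\]
These are the two band maps of \cite{Zemke-link}.

If we forget the $z$-basepoints, then $\betas_n$ and $\betas_{n+1}$ are related by isotopies and handleslides, and $b$ is the top generator. So $y$ preserves $\gr_w$, and similarly $x$ preserves $\gr_z$. The bidegree of $a$ minus that of $b$ is $(-1,1)$. Therefore $x$ has bidegree $(-1,0)$ and $y$ has bidegree $(0,-1)$.

\begin{lemma}
\label{lemma:band-theta}
There are homotopies $x\theta\simeq\theta x\simeq Uy$ and $y\theta\simeq\theta y\simeq Vx$.
\end{lemma}

\begin{proof}
Choose $\lambda$ to run from $w_1$ across $P_{n+1}$ into an adjacent bigon, say the one containing $z_1$, and then across $P_n$ to $w_2$. The $\betas_n$-weight of a $(\betas_n,\betas_{n+1})$-disk is then $n_{z_1}+n_{w_2}$. For grading reasons, an index 1 disk leaving $a$ or $b$ has total multiplicity at most 1 at the basepoints. If its domain is nonnegative and has nonzero weight, it therefore misses $w_1$, and it must be the bigon containing $w_2$ or the bigon containing $z_1$. Thus $\theta^{\beta_n}a=Ub$ and $\theta^{\beta_n}b=Va$. Now apply \eqref{eq:leibniz}.
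\end{proof}

\subsection{$\HFKh$ computations}

In this subsection, all polygons avoid the four basepoints. Let $G$ be the Floer homology of $(\alphas,\betas_\infty)$, regarded as an ungraded vector space. Let $\pi_n:\hC_n\to G$ and $\iota_n:G\to\hC_n$ be the triangle maps defined by the sum of the two points of $P_n\cap P_\infty$, again with top-degree points adjoined.

\begin{theorem}[Unoriented skein triangle {\cite[Section 3]{Manolescu}}]
\label{thrm:triangle}
For each $n$, there is an exact sequence
\[\cdots\longrightarrow G\xrightarrow{\ \iota_n\ }\hC_n\xrightarrow{\ \hx+\hy\ }\hC_{n+1}\xrightarrow{\ \pi_{n+1}\ }G\xrightarrow{\ \iota_n\ }\cdots\]
\end{theorem}

Manolescu works with a particular Heegaard diagram. However, his proof only counts polygons among the three curves on the sphere and the translates of the other $\beta$-curves, and those counts are the same here. On the direction of the arrows, see Remark \ref{remark:direction}.

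\begin{lemma}
\label{lemma:relations}
The following relations hold:
\[\pi_{n+1}\hx=\pi_{n+1}\hy=\pi_n,\qquad \hx\iota_n=\hy\iota_n=\iota_{n+1},\qquad \hx\hy=\hy\hx.\]
\end{lemma}

\begin{proof}
By associativity, it suffices to compute products among the multicurves $\betas_k$. The tunnels are attached in the region containing $w_1$, so we can compute these products in $S$.

The triangles for $(P_n,P_{n+1},P_\infty)$ are the four empty faces of the octahedron. Any two adjacent vertices lie on exactly one empty face. So the product of $a$, or of $b$, with the sum of the points of $P_{n+1}\cap P_\infty$ is the sum of the points of $P_n\cap P_\infty$. This proves the first relation. The same four triangles prove the second.

For the third, take $h=0$ and $\alphas=P_n$, so that $\hC_{n+1}$ has basis $a,b$. We must show that the homogeneous element $u=\hy a+\hx b$ of $\hC_{n+2}$ is zero. The count above gives $\pi_{n+1}a=\pi_{n+1}b\neq0$. By the first relation, $\pi_{n+2}u=0$, while $\hx a$ and $\hy b$ are nonzero. By Theorem \ref{thrm:triangle},
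\[u=(\hx+\hy)(\epsilon a+\epsilon'b)\]
for some $\epsilon,\epsilon'\in\FF$. The components of the right side in the two Alexander gradings adjacent to that of $u$ are $\epsilon\hx a$ and $\epsilon'\hy b$. Hence $\epsilon=\epsilon'=0$.
\end{proof}

Set $r_n=\dim\hC_n$ and $G_n=\im\pi_n=\ker\iota_{n-1}$. By Lemma \ref{lemma:relations}, $G_n\subset G_{n+1}$. By Theorem \ref{thrm:triangle}, the map $\hx+\hy:\hC_n\to\hC_{n+1}$ has kernel $G/G_{n+1}$ and cokernel $G_{n+1}$. Therefore
\[r_{n+1}-2r_n+r_{n-1}=2\dim(G_{n+1}/G_n).\]
Call $n$ a \emph{corner} if this number is nonzero. The next two lemmas give an effective form of the splitting of the oriented skein triangle in \cite{LC}.

\begin{lemma}
\label{lemma:split}
If $n$ is not a corner, then
\[0\longrightarrow\hC_{n-1}\xrightarrow{\ u\mapsto(\hy u,\,\hx u)\ }\hC_n\oplus\hC_n\xrightarrow{\ (u,v)\mapsto\hx u+\hy v\ }\hC_{n+1}\longrightarrow0\]
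is exact.
\end{lemma}

\begin{proof}
Let $s=\hx+\hy$. Since $\hx$ commutes with $s$, it maps the two-term complex $s:\hC_{n-1}\to\hC_n$ to the two-term complex $s:\hC_n\to\hC_{n+1}$. By Lemma \ref{lemma:relations}, it induces the projection $G/G_n\to G/G_{n+1}$ on kernels and the inclusion $G_n\to G_{n+1}$ on cokernels. Both are isomorphisms, so the mapping cone is acyclic. After the change of basis $(u,v)\mapsto(u+v,v)$ in the middle term, this cone is the stated sequence.
\end{proof}

\begin{lemma}
\label{lemma:corners}
Every corner satisfies $|n|\leq2g(\cL)+2$. If $\rho=\rk\HFKh(\cL)$, there are fewer than $4\sqrt\rho+1$ corners.
\end{lemma}

\begin{proof}
Let $E_k\subset\hC_0$ be the common kernel of all monomials of degree $k$ in $\hx$ and $\hy$. These are graded subspaces with $0=E_0\subset E_1\subset\cdots$.

Suppose $n>0$ is a corner. Choose $v\in G_{n+1}\setminus G_n$, so that $\iota_nv=0$ and $\iota_{n-1}v\neq0$, and put $u=\iota_0v$. Every monomial of degree $k$ sends $u$ to $\iota_kv$. Hence $u$ and all its Alexander-homogeneous components lie in $E_n$. Choose an Alexander grading $j$ in which $\iota_{n-1}v$ has a nonzero component. The $n$ monomials of degree $n-1$ have distinct Alexander degrees $d$, and for each such $d$ the component of $u$ in grading $j-d$ is not in $E_{n-1}$. Thus $E_n/E_{n-1}$ is nonzero in at least $n$ Alexander gradings.

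By \eqref{eq:W}, the space $\hC_0$ has dimension $2\rho$ and occupies at most $2g(\cL)+2$ Alexander gradings. So $n\leq2g(\cL)+2$, and the sum of the positive corners is at most $2\rho$. If there are $p$ of them, then $p(p+1)/2\leq2\rho$, so $p<2\sqrt\rho$. The twist family of the mirror of $\cL$ has rank function $r_{-n}$, so the same bounds hold for negative corners.
\end{proof}

\subsection{Stabilization}

Call an interval $I\subset\ZZ$ \emph{stable} if it has at least six elements and no corner in its interior. Equivalently, it has at least six elements and $r_n$ is an affine function on it. By Lemma \ref{lemma:corners}, the two rays $n\geq2g(\cL)+2$ and $n\leq-2g(\cL)-2$ are stable.

A \emph{step} is the passage from one member $\cL_n$ of a twist family to the next. It is \emph{stable} if $n$ and $n+1$ lie in a common stable interval.

Consider two steps $L^0\to L^1$ and $L^1\to L^2$, possibly from different twist families. Let $x,y$ be the band maps of the first and $x',y'$ those of the second. Identify the two models of $C(L^1)$ by Lemma \ref{lemma:theta}. Then Lemma \ref{lemma:band-theta} gives
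\[Uy'y\simeq y'\theta x\simeq Vx'x.\]
So there is a map $H:C(L^0)\to C(L^2)$ of bidegree $(-1,-1)$ with
\begin{equation}
\label{eq:H}
\del H+H\del=Vx'x+Uy'y.
\end{equation}

\begin{lemma}
\label{lemma:stable-step}
For a stable step, $x$ induces an isomorphism on $H_\Phi$ and $y$ induces an isomorphism on $H_\Psi$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:H} to two consecutive steps in the given family, and pass to minimal models. The coefficient of $U$ gives $\hy^2=\Phi\widehat H+\widehat H\Phi$, where $\widehat H$ is the constant term of $H$. So $\hy^2:H_\Phi(C_k)\to H_\Phi(C_{k+2})$ vanishes for every $k$.

Let $Z_k$ be the mapping cone of $\hx:(\hC_k,\Phi)\to(\hC_{k+1},\Phi)$. Since $\hy$ commutes with $\hx$ and $\Phi$, it gives chain maps $Z_{k-1}\to Z_k$, compatible with the exact sequences
\[H_\Phi(C_{k+1})\longrightarrow H_*(Z_k)\longrightarrow H_\Phi(C_k).\]
As $\hy^2$ vanishes on both outer terms, $\hy^4:H_*(Z_k)\to H_*(Z_{k+4})$ is zero.

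On the other hand, if $k$ is not a corner, then $\hy:Z_{k-1}\to Z_k$ is a quasi-isomorphism. Indeed, its cone is the total complex of the short exact sequence in Lemma \ref{lemma:split}.

Choose six consecutive integers $k,\dots,k+5$ in the stable interval that include $n$ and $n+1$. The four maps $Z_k\to\dots\to Z_{k+4}$ are quasi-isomorphisms whose composite is zero on homology. So all five complexes are acyclic, including $Z_n$. This proves the claim for $x$. For $y$, exchange the roles of $(x,U,\Phi)$ and $(y,V,\Psi)$.
\end{proof}

\begin{proposition}
\label{prop:two-steps}
If $L^0\to L^1$ and $L^1\to L^2$ are stable steps, possibly in different twist families, then
\[C(L^2)\approx C(L^0)\otimes\fT.\]
\end{proposition}

\begin{proof}
Define $f:C(L^0)\otimes\fT\to C(L^2)$ by
\[f(c\otimes t_x)=x'x(c),\qquad f(c\otimes t_y)=y'y(c),\qquad f(c\otimes t_0)=H(c).\]
This map preserves the bigrading, and it is a chain map by \eqref{eq:H}. By the K\"unneth formula, $H_\Phi$ of the source is $H_\Phi(C(L^0))\otimes t_x$, on which $f$ acts as $x'x$. Similarly, $f$ acts on $H_\Psi$ as $y'y$. Both are isomorphisms by Lemma \ref{lemma:stable-step}, so Lemma \ref{lemma:detect} applies.
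\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:stabilization}]
In the stated range, both steps $\cL_n\to\cL_{n+1}\to\cL_{n+2}$ are stable. The formula follows from Proposition \ref{prop:two-steps}, Equation \eqref{eq:W} and Lemma \ref{lemma:cancel}(3).

For sharpness, take $\cL_n=T_{2,n-2g-1}$, so that $\cL_0$ has genus $g$. When $n=2g+1$, the link $\cL_n$ is the two-component unlink and $\cL_{n+2}$ is the Hopf link. Minimal models for the two sides of the formula have ranks 4 and 6, whereas $\approx$ preserves this rank modulo 4. The mirror family handles negative $n$ in the same way.
\end{proof}

\begin{remark}
\label{remark:direction}
The direction of the arrows in Theorem \ref{thrm:triangle} can be confirmed without tracing orientation conventions. The triples $(P_n,P_{n+1},P_\infty)$ are related by orientation-preserving diffeomorphisms, so the direction is the same for all $n$. The opposite direction would make the argument above prove $\CFK(T_{2,n-2})\approx\CFK(T_{2,n})\otimes\fT$ for large odd $n$, which contradicts the values of $\tau$.
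\end{remark}

\section{Positive mutants}

In this section, $\cL$ is an oriented knot with a Conway sphere bounding a tangle $\mathcal T$. Draw $\mathcal T$ with two strands entering on one side and two leaving on the other. Following \cite[Section 3]{LC}, let $\cL_{k,l}$ have $k$ half-twists added on one side and $l$ on the other. A flype shows that $\cL_{k+1,l-1}$ is the positive mutant of $\cL_{k,l}$, and two flypes show that $\cL_{k+2,l-2}$ is isotopic to $\cL_{k,l}$. The links in Theorem \ref{thrm:mutants} are
\[\cL_n=\cL_{n,0},\qquad \cL'_n=\cL_{n+1,-1}.\]
Varying the second index gives three consecutive members of a twist family,
\begin{equation}
\label{eq:triple}
(\cL_{n+1,-2},\ \cL_{n+1,-1},\ \cL_{n+1,0})=(\cL_{n-1},\ \cL'_n,\ \cL_{n+1}).
\end{equation}

\subsection{Invariance of the complex}

Zibrowius proved that Conway mutants have isomorphic relatively $\delta$-graded link Floer homology $\widehat{\mathrm{HFL}}$ \cite[Theorem 0.1]{Zibrowius}. In particular, their total ranks agree, so
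\[\dim\hC(\cL_{k,l})=r_{k+l},\]
where $r_n=\dim\hC(\cL_n)$. Fixing either $k$ or $l$ gives a twist family in the sense of Section \ref{sec:twisting}, indexed by $k+l$. All of these families therefore have the same corners and the same stable intervals.

\begin{theorem}
\label{thrm:stable-mutants}
If $n$ lies in a stable interval $I$, then $\CFK(\cL_n)\simeq\CFK(\cL'_n)$.
\end{theorem}

\begin{proof}
We first show that $C(\cL_n)\approx C(\cL'_n)$. At least one of $n-2$ and $n+2$ lies in $I$. If $n-2\in I$, then the steps
\[\cL_{n-2}\to\cL_{n-1}\to\cL_n\qquad\text{and}\qquad\cL_{n-2}\to\cL_{n-1}\to\cL'_n\]
are stable, where the last one comes from \eqref{eq:triple}. Proposition \ref{prop:two-steps} gives
\[C(\cL_n)\approx C(\cL_{n-2})\otimes\fT\approx C(\cL'_n).\]
If $n+2\in I$, use instead the stable steps
\[\cL_n\to\cL_{n+1}\to\cL_{n+2}\qquad\text{and}\qquad\cL'_n\to\cL_{n+1}\to\cL_{n+2}.\]
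They give $C(\cL_n)\otimes\fT\approx C(\cL_{n+2})\approx C(\cL'_n)\otimes\fT$, and we cancel $\fT$ by Lemma \ref{lemma:cancel}(2).

Next we compare the bigraded groups $\hC$, as in \cite{LC}. Let
\[p_m=\sum_{i,j}\dim\hC(\cL_m)_{(i,j)}\,u^{-i}v^{-j},\]
and define $p'_m$ likewise for $\cL'_m$. Suppose $m$ is in the interior of $I$. Apply Lemma \ref{lemma:split} to the family $\{\cL_k\}$, to the triple \eqref{eq:triple}, and to the family $\{\cL'_k\}$. Since $x$ and $y$ have bidegrees $(-1,0)$ and $(0,-1)$, we obtain
\begin{align*}
(u+v)\,p_m&=p_{m+1}+uv\,p_{m-1},\\
(u+v)\,p'_m&=p_{m+1}+uv\,p_{m-1},\\
(u+v)\,p'_m&=p'_{m+1}+uv\,p'_{m-1}.
\end{align*}
The first two equations show that $p_m=p'_m$ in the interior of $I$. The first and third then extend this to any endpoint of $I$. In particular, $p_n=p'_n$.

Lemma \ref{lemma:cancel}(1) now gives $C(\cL_n)\simeq C(\cL'_n)$. The theorem follows from \eqref{eq:W} and Lemma \ref{lemma:cancel}(3).
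\end{proof}

\subsection{Seifert genus}

Let $\chi(L)$ be the maximal Euler characteristic of a Seifert surface for $L$ with no closed components. For any oriented skein triple $(L_+,L_-,L_0)$, Scharlemann and Thompson \cite{ST} proved that two of the numbers $\chi(L_+)$, $\chi(L_-)$, $\chi(L_0)-1$ are equal and are no larger than the third. Set $e_n=-\chi(\cL_n)$ and $e'_n=-\chi(\cL'_n)$. Using \eqref{eq:triple}, we see that in each of the lists
\[(e_{n-1},\ e_{n+1},\ e_n+1),\qquad(e_{n-1},\ e_{n+1},\ e'_n+1)\]
the maximum occurs at least twice.

\begin{lemma}
\label{lemma:genus}
Suppose that $e_N\neq e'_N$ for some $N$. Then for every $n\neq N$,
\[e_n=e'_n=e_{N+1}+|n-N|-1.\]
\end{lemma}

\begin{proof}
Whenever $e_{n-1}\neq e_{n+1}$, both $e_n+1$ and $e'_n+1$ equal the larger of the two, so $e_n=e'_n$. The hypothesis therefore forces $e_{N-1}=e_{N+1}$, and this common value is at least $e_N+1$.

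If $e_n\geq e_{n-1}$, then the first list forces $e_{n+1}=e_n+1$. By induction, the formula for $e_n$ holds for all $n>N$. The symmetric argument proves it for $n<N$. It follows that $e_{n-1}\neq e_{n+1}$, and hence $e_n=e'_n$, for all $n\neq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:mutants}]
Part (1) follows from Lemma \ref{lemma:corners} and Theorem \ref{thrm:stable-mutants}.

For Part (2), we may assume that there are corners, say $n_1<\dots<n_q$. The rays $n\leq n_1$ and $n\geq n_q$ are stable, and so is $[n_i,n_{i+1}]$ whenever $n_{i+1}-n_i\geq5$. By Theorem \ref{thrm:stable-mutants}, each exceptional $n$ lies in some $(n_i,n_{i+1}]$ with $n_{i+1}-n_i\leq4$. There are at most $4(q-1)$ such integers, and $4(q-1)<16\sqrt\rho$ by Lemma \ref{lemma:corners}.

Part (3) follows from Lemma \ref{lemma:genus}, since $e_{2m}=2g(\cL_{2m})-1$ and $e'_{2m}=2g(\cL'_{2m})-1$.
\end{proof}

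Finally, Lemma \ref{lemma:genus} shows that the bound in Part (1) can be improved by at most a constant.

\begin{proposition}
\label{prop:sharp}
There are a constant $c$ and positive mutant knots $K,K'$, with $g(K)$ arbitrarily large, such that $\HFKh(K_n)\not\cong\HFKh(K'_n)$ as bigraded groups for $n=2g(K)-c$.
\end{proposition}

\begin{proof}
Let $\cL$ and $\cL'$ be the Kinoshita--Terasaka and Conway knots, presented as positive mutants as in \cite[Section 3.1]{LC}. Their genera are 2 and 3 \cite{Gabai}, so Lemma \ref{lemma:genus} applies with $N=0$. Put $c=e_1$. For $m>0$, the positive mutants $K=\cL_{-2m}$ and $K'=\cL'_{-2m}$ satisfy
\[2g(K)=e_{-2m}+1=2m+c.\]
Adding $n=2m=2g(K)-c$ half-twists returns them to $\cL$ and $\cL'$, whose bigraded groups differ \cite{OS-mutation}.
\end{proof}

\end{document}
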